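\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The equation of motion for slow hyperbolic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow monopoles in $\mathbb R^3$ follow geodesics of the $L^2$ metric on their moduli space. In hyperbolic space this metric is infinite, and the law of motion has not been known. I derive it from the Yang--Mills--Higgs equations for $\SU(2)$ monopoles of every charge and every mass in $\frac12\mathbb Z$, and for other groups wherever the boundary value map is an immersion. The law is of first order. The metric in it is the one that Braam and Austin defined from the abelian field at infinity, and it measures friction instead of inertia. With a weak Higgs potential, monopoles follow the gradient flow of this metric. Without one, the least energy which moves a monopole a distance $d$ in a long time $t$ is asymptotic to $d^2/4t$.
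\end{abstract}
\maketitle

\section{Outline}

The Yang--Mills--Higgs equations over a Riemannian three-manifold are the equations of motion of a connection $A$ and an adjoint Higgs field $\Phi$ whose energy, in temporal gauge, is
\[
\frac12\int\big(|\dot A|^2+|\dot\Phi|^2\big)+\frac12\int\big(|F_A|^2+|D_A\Phi|^2\big)+\lambda\PP,
\qquad \PP=\frac14\int\big(|\Phi|^2-m^2\big)^2 .
\]
For $\lambda=0$ the minima of given charge are the monopoles, $*F_A=D_A\Phi$. They form a moduli space $\M$. A solution whose energy exceeds the minimum by a small amount $\eps$ stays near $\M$, and the problem is to say how it moves along $\M$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & metric on $\M$ & time scale & equation on $\M$\\ \hline
Euclidean $\mathbb R^3$ & $L^2$ metric & $\eps^{-1/2}$ & geodesic equation\\ \hline
Hyperbolic $H^3$ & boundary metric & $\eps^{-1}$ & first order equation \eqref{law0}\\ \hline
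\end{tabular}
\medskip
\caption{Slow monopoles. The second row is the subject of this paper.}
\end{table}

For $\mathbb R^3$, Manton \cite{Man} proposed that the motion is geodesic for the $L^2$ metric, and Stuart \cite{Stu} proved it. For Atiyah's hyperbolic monopoles \cite{At} the $L^2$ metric diverges. Braam and Austin \cite{BA} showed, using their discrete Nahm equations, that an $\SU(2)$ hyperbolic monopole $x$ is determined by an abelian connection $\Theta(x)$ on the sphere at infinity. The monopole therefore cannot move without changing its field at infinity. They put on $\M$ the \emph{boundary metric}
\[
\g_{ij}=\int_{S^2}\ip{\partial_i\Theta}{\partial_j\Theta}.
\]
Chan \cite{Chan} extended the discrete Nahm equations, and the study of boundary values, to $\SU(N)$.

Several other metrics have been proposed, by Hitchin \cite{Hit}, by Gibbons and Warnick \cite{GW}, and by Franchetti and Harland \cite{FH}. The boundary metric has been computed in charge two by Sutcliffe \cite{Sut1}, and compared with Hitchin's by Galvin \cite{Gal}. To my knowledge none of these metrics has been shown to govern solutions of the field equations. In September 2026 the dynamics was still described as almost unexplored \cite{Sut2}.

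Here I prove that, for $\lambda=\eps\Lambda$ and in the slow time $T=\eps t$, the motion converges as $\eps\to0$ to the solution of
\begin{equation}\label{law0}
\g_{ij}(x)\,\frac{dx^j}{dT}=\int_{S^2}\ip{f_+(T)}{\partial_i\Theta(x)}-\Lambda\,\partial_i\PP(x).
\end{equation}
The term $f_+$ is the long wave abelian radiation arriving from infinity, and is read off from the initial data. The precise statement is Theorem \ref{main}. It has three consequences for $\SU(2)$.
\begin{enumerate}
\item A monopole released from rest in a weak Higgs potential follows the gradient flow of $\PP$ for the boundary metric, although the field equations are conservative.
\item For $\lambda=0$ monopoles do not coast. They stop when the incoming radiation stops.
\item The dynamics determines the boundary metric. The least energy needed to carry $x$ to $y$ in time $t$ is asymptotic to $d_\g(x,y)^2/4t$.
\end{enumerate}

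The mechanism is as follows. Far from the monopole, the tangential part of the abelian field obeys a wave equation in $t$ and the radius $r$ alone. It is a semi-infinite string in the space of connections on $S^2$. The near end of the string must lie on the submanifold $\Theta(\M)$, and can slide along it. The mass of the monopole is negligible beside that of the string. That a semi-infinite string acts as a damper goes back to Lamb \cite{Lamb}.

The proof uses Atiyah's description of hyperbolic monopoles as instantons on $S^4$ for the elliptic estimates. It then takes a weak limit, and shows by Gronwall's inequality that no energy is lost in the limit. Weak convergence methods of this kind were used for constrained mechanical systems by Bornemann \cite{Bor} and for vortices by Demoulini and Stuart \cite{DS}. The new difficulty is that the tangent vectors to $\M$ are not square integrable.

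\section{Monopoles and Instantons}

Let $G$ be a compact connected semisimple group, with an invariant inner product on its Lie algebra $\mathfrak g$. All fields are adjoint, so we take the centre to be trivial, and ``$\SU(N)$'' means its adjoint form. Fix a regular element $\mu$ of a Cartan subalgebra $\mathfrak t$ with $\exp 2\pi\mu=1$, and put $m=|\mu|$. This is the case of integral masses and maximal symmetry breaking. For $\SU(2)$, in the usual normalisation, it means that $2m$ is a positive integer.

Let $r$ be the distance from an origin in $H^3$, let $S_r$ be the sphere of radius $r$, and put $\rho=\operatorname{sech}r$. The metric $\rho^2(g_{H^3}+d\theta^2)$ on $H^3\times S^1$ is the round metric on $S^4$ with a two-sphere removed. This two-sphere, the \emph{axis}, is the sphere at infinity of $H^3$.

Fix a $G$-bundle on $S^4$ and a lift of the circle action with weight $\mu$ over the axis. From now on all connections, forms, sections and gauge transformations on $S^4$ are circle invariant. A connection is then $U=A+\Phi\,d\theta$ for a pair $(A,\Phi)$ on $H^3$. If $U$ is smooth, $\Phi$ is a smooth section over $S^4$, and its restriction to the axis is independent of $U$ and conjugate to $\mu$. An adjoint valued one-form is likewise a pair $v=(v_A,v_\Phi)$. Put
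\[
W=*F_A-D_A\Phi,\qquad \D_Uv=*D_Av_A-D_Av_\Phi-[v_A,\Phi].
\]
Up to a constant factor, $W$ is $F_U^+$ and its linearisation $\D_U$ is $d_U^+$. Monopoles are the invariant instantons \cite{At}.

We need the norms of both geometries. The symbols $|\cdot|$, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ denote the pointwise norm, the $L^2$ norm and the $L^2$ product of $H^3$. The symbols $|\cdot|_S$ and $\|\cdot\|_{L^p_k}$ refer to the round $S^4$. For one-forms $|v|=\rho|v|_S$. Up to a constant factor,
\begin{equation}\label{norms}
\|F\|=\|F\|_{L^2},\qquad \|\rho v\|=\|v\|_{L^2},\qquad \|\rho^2\xi\|=\|\xi\|_{L^2}
\end{equation}
for two-forms $F$, one-forms $v$ and sections $\xi$. One-forms in $H^1(H^3)$ lie in $L^2_1$.

Over the axis the bundle reduces to the maximal torus, and so does every smooth connection. Let $\HH$ be the Hilbert space of coexact $\mathfrak t$-valued $L^2$ one-forms on the unit sphere. Write $(\cdot,\cdot)$ for its inner product, $\Pi$ for the orthogonal projection onto it, and $\|\cdot\|_*$ for the weaker $H^{-3}(S^2)$ norm. The \emph{boundary value} $\Theta\in\HH$ of a monopole is obtained by restricting it to the axis, subtracting a fixed reference connection and applying $\Pi$. It records the gauge class of the connection at infinity. Forms on $S^2$ will be pulled back radially to $H^3$ without change of notation.

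Since $d^+$ is surjective for instantons on $S^4$ \cite{AHS}, the gauge classes of monopoles with trivial stabiliser form a manifold. Let $\M$ be the open subset on which $\Theta$ is an immersion, with the metric $\g_{ij}=(\partial_i\Theta,\partial_j\Theta)$. For $\SU(2)$ this is the whole unframed moduli space, by Proposition \ref{imm} below.

We also need a gauge covariant way to extract abelian components. An element $\phi\in\mathfrak g$ near the orbit of $\mu$ equals $\operatorname{Ad}_g\phi'$ with $\phi'\in\mathfrak t$ near $\mu$. The isometry $\operatorname{Ad}_g:\mathfrak t\to\mathfrak g$ depends only on $\phi$. Multiply it by an invariant cutoff function which equals one near the orbit. This gives a smooth, equivariant, compactly supported map
\[
I:\mathfrak g\to\operatorname{Hom}(\mathfrak t,\mathfrak g).
\]
Each $I(\phi)$ has operator norm at most one, and its image commutes with $\phi$.

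\begin{lem}\label{chart}
Every point of $\M$ has a convex coordinate neighbourhood, with a smooth family of representatives $U_x=(A_x,\Phi_x)$ and a radius $r_*\ge1$, with the following properties. For $r\geq r_*$ the map $\tau=I(\Phi_x)$ is an isometry independent of $x$. Writing $n_j=\partial_jU_x$, we have
\begin{enumerate}
\item $|F_{U_x}|+\big||\Phi_x|^2-m^2\big|+|\partial_j\Phi_x|\le C\rho^2$, and $|D_{A_x}\tau|\le C\rho^2$ for $r\ge r_*$;
\item $|n_j-\tau\,\partial_j\Theta|+|\partial_in_j-\tau\,\partial_i\partial_j\Theta|\le C\rho^2$ for $r\ge r_*$;
\item $|\xi^\perp|\le C\rho\,|\nabla_{U_x}\xi|_S$ for $r\ge r_*$, where $\xi^\perp$ is the part of a section $\xi$ orthogonal to the image of $\tau$;
\item $|x-x'|\le C\|\Theta(x)-\Theta(x')\|_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any smooth local family. Near the axis each $\Phi_x$ defines a smooth reduction to the maximal torus. These reductions are close to each other and agree on the axis. A smooth family of small gauge transformations therefore makes them equal near the axis. A further family, torus valued near the axis, makes the differences of the boundary connections coexact.

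Near the axis we now have $\Phi_x=\tau\phi_x$, where $\phi_x$ is a smooth invariant $\mathfrak t$-valued function equal to $\mu$ on the axis. Invariance under rotation of the normal plane gives $\phi_x-\mu=O(\rho^2)$, and the same for its $x$-derivatives. The curvature is bounded on $S^4$, so $|F_{U_x}|\le C\rho^2$. This includes $D_{A_x}\Phi_x$, which controls $D_{A_x}\tau$. This proves (1).

Since $n_j(\partial_\theta)=\partial_j\Phi_x$ vanishes to second order, the normal components of $n_j$ vanish on the axis. Its tangential part there is $\tau\partial_j\Theta$. Hence $|n_j-\tau\partial_j\Theta|_S\le C\rho$. The same argument applies to $\partial_in_j$, which proves (2).

For an invariant section, $\nabla_{\partial_\theta}\xi=[\Phi_x,\xi]$. As $|\partial_\theta|_S=\rho$ and $\Phi_x$ is regular, (3) follows. Finally (4) holds on a small neighbourhood because $d\Theta$ is injective.
\end{proof}

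Such a neighbourhood will be called a \emph{chart}. By (2), $|n_j|$ is of order $\rho$, so the integral of $|n_j|^2$ over a ball grows linearly with the radius. This is the divergence of the $L^2$ metric.

\section{The Boundary Metric}

In this section $G=\SU(2)$ and the charge is $k\ge1$. The first proposition is due to Braam and Austin \cite{BA}. I recall the proof, since everything later depends on it.

\begin{prop}[Braam--Austin]\label{imm}
The map $\Theta$ is an immersion of the whole moduli space.
\end{prop}

\begin{proof}
The equivariant ADHM construction \cite{BA,Chan} describes a framed monopole by $k\times k$ matrices $\beta_1,\dots,\beta_{2m}$ and $\gamma_1,\dots,\gamma_{2m-1}$, a row vector $\gamma_0=a$ and a column vector $\gamma_{2m}=b$, taken modulo $\mathrm U(k)^{2m}$. They satisfy the discrete Nahm equations
\[
\beta_i\gamma_i=\gamma_i\beta_{i+1}\quad(1\le i<2m),\qquad
[\beta_i,\beta_i^*]+\gamma_i\gamma_i^*-\gamma_{i-1}^*\gamma_{i-1}=0\quad(1\le i\le 2m),
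\]
and no eigenvector of $\beta_i$ is killed by $\gamma_{i-1}$. For $1\le i<2m$ the kernel of $\gamma_i$ is preserved by $\beta_{i+1}$, so $\gamma_i$ is invertible. The connection at infinity is, up to duality, that of the line bundle spanned by
\[
f(z)=\big(-a\operatorname{adj}(z+\beta_1),\ \det(z+\beta_1)\big)\in\mathbb C^{k+1}.
\]
By the condition on eigenvectors, the entries of $f$ are a basis of the polynomials of degree at most $k$.

Suppose that a first order variation fixes the curvature $\partial\bar\partial\log|f|^2$. Then $\delta\log|f|^2$ is harmonic on the sphere and vanishes at $z=\infty$, so $\delta|f|^2=0$. Hence $\delta f=fX$ for a constant skew-Hermitian matrix $X$. The leading coefficient of $f$ is fixed, so $X\in\mathfrak u(k)$, and after a gauge transformation $\delta f=0$. The relation $f\cdot\binom{z+\beta_1}{a}=0$ then gives $\delta\beta_1=0$ and $\delta a=0$.

The equations now give $\delta(\gamma_1\gamma_1^*)=0$. After another gauge transformation $\delta\gamma_1=0$, and so $\delta\beta_2=0$. Continuing, we arrive at $\delta(bb^*)=0$. What remains is a change in the phase of $b$, which changes only the framing.
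\end{proof}

\begin{prop}\label{complete}
Subsets of $\M$ on which $\|\Theta\|_\HH$ is bounded are relatively compact. In particular the boundary metric is complete.
\end{prop}

\begin{proof}
Let $\omega$ be the curvature at infinity, in the direction of $\Phi/m$. Let $h$ be the harmonic extension to $H^3$ of a smooth function on $S^2$. A monopole satisfies $\frac12\Delta|\Phi|^2=|D_A\Phi|^2$. Apply Green's formula on large balls, using $|\Phi|^2-m^2=O(\rho^2)$ and $\partial_rh\to0$. This gives
\begin{equation}\label{balayage}
m\int_{S^2}h\,\omega=\int_{H^3}h\,|D_A\Phi|^2 .
\end{equation}

Take a sequence in $\M$ with no convergent subsequence. By Uhlenbeck compactness \cite[Chapter 4]{DK}, a subsequence of the action densities converges on $S^4$ to a measure with an atom. By invariance the atom is on the axis. Since $h$ is continuous on $S^4$, \eqref{balayage} shows that the forms $\omega$ converge to a positive measure on $S^2$ with an atom. Points of $S^2$ have zero capacity, so such a measure is not in $H^{-1}(S^2)$. But $\omega$ differs from $d\Theta$ by a fixed form. Hence $\Theta$ is unbounded in $\HH$.
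\end{proof}

\section{Solutions near the Moduli Space}

We return to a general group. Write $\xi$ for the time component of the gauge field, and put
\[
D_t=\partial_t+[\xi,\cdot\,],\qquad V=\dot U-d_U\xi .
\]
After subtracting a multiple of the instanton number, the energy is
\[
\E=\tfrac12\|V\|^2+\tfrac12\|W\|^2+\lambda\PP(U),\qquad\lambda\geq0.
\]
The field equations consist of Gauss's law $D_A^*V_A=[\Phi,V_\Phi]$ and the evolution equation, whose weak form is
\begin{equation}\label{weak}
\ip VN\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\ip V{D_tN}-\ip W{\D_UN}-\lambda\,d\PP_U(N)\Big)dt .
\end{equation}
The test field $N$ has compact support in $H^3$, is bounded in $H^1(H^3)$, and is Lipschitz in time with values in $L^2(H^3)$. By mollification it is enough to check \eqref{weak} for smooth $N$. Differentiating the definition of $W$ gives the Bianchi identity
\begin{equation}\label{bianchi}
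D_tW=\D_UV,
\end{equation}
which holds weakly against test fields of the same regularity.

\subsection{The slice}

Fix a compact set $K\subset\M$ and a finite cover of it by charts. Constants may depend on these choices. Let $\mathcal S_x$ be the space of one-forms $u$ on $S^4$ with $d_{U_x}^*u=0$ which are $L^2$ orthogonal to the harmonic space $\ker(d^*_{U_x},d^+_{U_x})$.

\begin{lem}\label{slice}
There is $\delta_0>0$ with the following property. Let $U=U_x+u$ with $x\in K$, $u\in\mathcal S_x$ and $\|u\|_{L^2_1}\le\delta_0$. Then
\begin{equation}\label{coercive}
\|u\|_{L^p_1}\le C\|F_U^+\|_{L^p}\qquad(p=\tfrac43,\,2,\,3)
\end{equation}
whenever the left side is finite. Along a path of such connections,
\begin{equation}\label{velocity}
|\dot x|+\|\xi\|_{L^2_1}+\|\dot u\|_{L^2}\le C\|V\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Ellipticity gives $\|u\|_{L^p_1}\le C\|d^+_{U_x}u\|_{L^p}$ on $\mathcal S_x$. We have $F_U^+=d^+_{U_x}u+(u\wedge u)^+$ and $\|u\wedge u\|_{L^p}\le C\|u\|_{L^4}\|u\|_{L^p_1}$. The quadratic term can be absorbed, which proves \eqref{coercive}.

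Let $Q_x$ be the $L^2$ projection onto $\mathcal S_x^\perp$. It depends smoothly on $x$, and $Q_xu=0$ gives $Q_x\dot u=-\dot x^j(\partial_jQ_x)u$. Also $Q_xn_j=n_j$, because $d^+_{U_x}n_j=0$. Apply $Q_x$ to
\[
V=\dot x^jn_j+\dot u-d_{U_x}\xi-[u,\xi].
\]
We obtain
\[
\|\dot x^jn_j-d_{U_x}\xi\|_{L^2}\le\|V\|_{L^2}+C\|u\|_{L^4}\big(|\dot x|+\|\xi\|_{L^2_1}\big).
\]
The $n_j$ are independent modulo the image of $d_{U_x}$, and $U_x$ is irreducible. So the left side controls $|\dot x|+\|\xi\|_{L^2_1}$, and the last term can be absorbed. The formula for $V$ then bounds $\dot u$.
\end{proof}

A form in $L^2_1$ has no trace on the axis. So $u$ can be small while the boundary values of $U$ and $U_x$ are far apart. This is what allows a monopole to move with finite energy.

\subsection{Existence}

\begin{defn}\label{solution}
A \emph{solution over $K$} is given in each chart by a triple $(x,u,\xi)$, with the triples related by the gauge transformations between the charts. We require the following.
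\begin{enumerate}
\item The path $x(t)\in K$ is Lipschitz. The form $u(t)\in\mathcal S_{x(t)}$ satisfies $\|u\|_{L^2_1}\le\delta_0$ and is Lipschitz into $L^2$. The section $\xi$ is bounded in $L^2_1$.
\item For $U=U_x+u$, the velocity $V$ is weakly continuous in $L^2(H^3)$, and Gauss's law and \eqref{weak} hold.
\item $\E(t)\le\E(0)$ for all $t\ge0$.
\end{enumerate}
We call $x(t)$ the \emph{position} of the solution.
\end{defn}

The next proposition shows that this class contains the classical solutions. It also shows that such solutions always exist, so no global regularity theorem will be needed.

\begin{prop}\label{exist}
Let $x_0$ be an interior point of $K$. Let $U(0)$ be smooth and let $V(0)\in L^2(H^3)$ satisfy Gauss's law. Suppose that $\E(0)$ and $\eta=\|U(0)-U_{x_0}\|_{L^2_1}$ are small enough.
\begin{enumerate}
\item Any temporal gauge solution with these data which has constant energy, and for which $U-U(0)$ is $C^1$ into $H^1(H^3)$, is gauge equivalent to a solution over $K$ until its position reaches $\partial K$.
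\item There is a solution over $K$ with these data, up to gauge, defined for all $t\geq 0$ or until its position reaches $\partial K$.
\end{enumerate}
In both cases $|x(0)-x_0|\le C\eta$.
\end{prop}

\begin{proof}
(1) We use Uhlenbeck's continuity method. Consider the map $(g,x,u)\mapsto g\cdot(U_x+u)$, with $g\in L^3_2$ and $u\in\mathcal S_x\cap L^3_1$. Its derivative is an isomorphism when $u=0$, and in general is a compact perturbation of one. By \eqref{velocity} the derivative is injective when $\|u\|_{L^2_1}\le\delta_0$. So the map is a local diffeomorphism there.

Take a smooth path of smooth connections which starts at $U_{x_0}$ and has $\|F^+\|_{L^2}$ small. It lifts for a short time. By \eqref{coercive} with $p=2$, the lift keeps $\|u\|_{L^2_1}\le\delta_0/2$. The case $p=3$ and elliptic regularity bound $u$ and $g$ in all higher norms on finite time intervals. Hence the lift continues until $x$ reaches $\partial K$.

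A path which is only $C^1$ into $L^2_1$ is a limit of smooth paths in that topology. Their lifts obey \eqref{coercive} with $p=2$ and \eqref{velocity} uniformly. The gauge transformations are therefore bounded in $L^2_2$ and uniformly Lipschitz into $L^2_1$. A weak limit gives a lift with the regularity in Definition \ref{solution}.

Apply this first to the segment from $U_{x_0}$ to $U(0)$, which gives the bound on $x(0)$, and then to the solution. The gauge transformations preserve the class of test fields, so \eqref{weak} is preserved.

(2) For $\kappa>0$, give the affine space $U(0)+H^1(H^3)$ the gauge invariant Riemannian metric
\[
\ip{v}{v'}_\kappa=\ip v{v'}+\kappa\ip{\nabla_Av}{\nabla_Av'} .
\]
This metric and the potential $\frac12\|W\|^2+\lambda\PP$ are continuous polynomials on the affine space. By the inequalities of Kato and Sobolev, the metric controls the $L^4(H^3)$ norm uniformly in $A$. It is therefore equivalent to the $H^1$ product, with constants depending only on $\kappa$ and the $L^4(H^3)$ norm of $A-A(0)$.

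Newton's equation for this metric and potential is thus a smooth ordinary differential equation in a Hilbert space. Conservation of energy bounds the velocity in $L^4(H^3)$, and hence in $H^1$ on finite intervals. So its solutions are global. Take the initial velocity to be $(1+\kappa\nabla_A^*\nabla_A)^{-1}V(0)$. Then the conserved energy is at most $\E(0)$, and Noether's theorem gives $\ip V{d_U\zeta}_\kappa=0$ for compactly supported $\zeta\in H^2$. The equation reads
\begin{equation}\label{reg}
\frac d{dt}\ip VN_\kappa=\ip V{D_tN}_\kappa+\kappa\ip{\nabla_AV}{[N_A,V]}-\ip W{\D_UN}-\lambda\,d\PP_U(N).
\end{equation}

Lift these solutions as in (1), and let $\kappa\to0$ along a subsequence. By Lemma \ref{slice}, $x$ converges locally uniformly in time, and so does $u$ in $L^p$ for $p<4$. The sections $\xi$ converge weak-$*$ in $L^\infty(L^2_1)$.

For smooth $N$ and $\zeta$, every term with a factor $\kappa$ is $O(\sqrt\kappa)$, because $\sqrt\kappa\|\nabla_AV\|$ is bounded. By \eqref{reg}, $\ip VN$ is then uniformly Lipschitz up to an error $O(\sqrt\kappa)$. We may therefore assume that $V(t)$ converges weakly for every $t$, and so strongly in $H^{-1}_{\rm loc}(H^3)$. This allows us to pass to the limit in $\ip V{[\xi,N]}$. In each of the other terms at most one factor fails to converge strongly. The limit satisfies \eqref{weak} and Gauss's law, and the energy inequality follows from lower semicontinuity.
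\end{proof}

\section{The Adiabatic Limit}

Fix $x_0\in\M$ and numbers $\Lambda\ge0$, $E\ge0$, $T_0>0$. Assume that the closed ball of radius $2\sqrt{ET_0}$ about $x_0$ is compact. For $\SU(2)$ this always holds, by Proposition \ref{complete}. Let $K$ be a compact neighbourhood of this ball.

We consider solutions over $K$ depending on a parameter $\eps\to0$, with
\begin{equation}\label{data}
\lambda=\eps\Lambda,\qquad \eps^{-1}\E(0)\to E,\qquad x(0)\to x_0 .
\end{equation}
Each is defined for $0\le t\le T_\eps/\eps$, where either $T_\eps=T_0$ or the position reaches $\partial K$ at the earlier time $T_\eps/\eps$. The slow variables are $T=\eps t$ and $R=\eps r$, and we write $x^\eps(T)=x(T/\eps)$. The energy inequality and \eqref{coercive} give
\begin{equation}\label{small}
\|V\|+\|W\|+\|u\|_{L^2_1}+\|F_U-F_{U_x}\|\le C\sqrt\eps .
\end{equation}

We separate the monopole from its radiation at the intermediate radius $L=\eps^{-1/4}$. Put
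\[
\ell(t)^2=\eps^2+\int_{r\le2L}\big(|V|^2+|W|^2\big).
\]
Then $\ell\le C\sqrt\eps$, so $\int\ell^2dt\le C$. On the region $r\ge2L$ both $\rho$ and the round volume are exponentially small. By \eqref{norms} and H\"older's inequality, $\|V\|_{L^2}+\|F_U^+\|_{L^{4/3}}\le C\ell$. Lemma \ref{slice} and the embedding $L^{4/3}_1\subset L^2$ now give
\begin{equation}\label{local}
|\dot x|+\|\xi\|_{L^2_1}+\|\rho u\|\le C\ell .
\end{equation}

\subsection{The radiation field}

Let $\star$ be the Hodge star of $S^2$, so that $*(dr\wedge\nu)=\star\nu$ for a one-form $\nu$ on $S^2$. Define gauge invariant elements $p(t,r)$ and $q(t,r)$ of $\HH$ by
\[
(p,\nu)=\int_{S_r}V_A\cdot I(\Phi)\nu,\qquad (q,\nu)=\int_{S_r}W\cdot I(\Phi){\star\nu}\qquad(\nu\in\HH).
\]
The $L^2$ norm of one-forms on a surface is conformally invariant. Hence
\begin{equation}\label{shell}
\|p\|_\HH^2+\|q\|_\HH^2\le\int_{S_r}\big(|V|^2+|W|^2\big)=:w(t,r)^2 .
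\end{equation}

\begin{lem}\label{transport}
For $r>1$ we have
\[
\partial_tp=\partial_rq+s_1,\qquad\partial_tq=\partial_rp+s_2,
\]
where $\|s_1\|_*+\|s_2\|_*\le Ce^{-r}(w+\sigma)$ for a function $\sigma\geq0$ with $\int\sigma(t,r)\,dr\le C\eps$.

Consequently, for any time interval $[t_1,t_2]$ and almost all $t\in[t_1,t_2]$, $r>1$,
\begin{equation}\label{char}
\begin{aligned}
(p+q)(t,r)&=(p+q)(t_1,\,r+t-t_1)+Z_+,\\
(p-q)(t,r)&=(p-q)(t_2,\,r+t_2-t)+Z_- .
\end{aligned}
\end{equation}
Here $\|Z_\pm\|_*\le Z'+Z''$, where
\[
\|Z'(\cdot,r)\|_{L^2(t_1,t_2)}\le Ce^{-r/2}\|\ell\|_{L^2(t_1,t_2)},\qquad
\|Z''(\cdot,r)\|_{L^1(t_1,t_2)}\le Ce^{-r}.
\]
\end{lem}

\begin{proof}
Let $\nu$ have norm one in $H^3(S^2)$, so that it is bounded in $C^1$. Test \eqref{weak} with $N=(\psi\,I(\Phi)\nu,\,0)$, where $\psi=\psi(t,r)$. The potential does not contribute, and $[N_A,\Phi]=0$. Thus
\begin{align*}
D_tN_A&=\psi_t\,I(\Phi)\nu+\psi\,(D_tI(\Phi))\nu,\\
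\D_UN&=\psi_r\,I(\Phi){\star\nu}+\psi*\big(D_AI(\Phi)\wedge\nu+I(\Phi)d\nu\big).
\end{align*}
This gives the first equation. Testing \eqref{bianchi} with $\psi\,I(\Phi){\star\nu}$ gives the second in the same way. Here we use $\star\star\nu=-\nu$, and the fact that the divergence of a tangential form does not involve $\psi_r$.

By equivariance, $|D_tI(\Phi)|\le C|V|$ and $|D_AI(\Phi)|\le C|D_A\Phi|$. In the hyperbolic metric $\nu$ is $O(\rho)$ and its angular derivatives are $O(\rho^2)$. Both sources are therefore bounded by
\[
C\int_{S_r}\big(|V|+|W|\big)\big(\rho^2+\rho|V|+\rho|D_A\Phi|\big).
\]
Now $|D_A\Phi|\le C\rho^2+|F_U-F_{U_x}|$, and the area of $S_r$ is $O(\rho^{-2})$. So the stated bound holds with
\[
\sigma=\int_{S_r}\big(|V|+|W|\big)\big(|V|+|F_U-F_{U_x}|\big),
\]
and $\int\sigma\,dr\le C\eps$ by \eqref{small}.

To obtain \eqref{char}, integrate the equations for $p\pm q$ along their characteristics, in the direction of increasing $r$, up to the end of the time interval. Let $Z'$ and $Z''$ be the contributions of $w$ and $\sigma$. By the inequalities of Minkowski and Cauchy--Schwarz,
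\[
\|Z'(\cdot,r)\|_{L^2(t_1,t_2)}\le C\int_r^\infty e^{-r'}\|w(\cdot,r')\|_{L^2(t_1,t_2)}\,dr'
\le Ce^{-r/2}\Big(\iint e^{-r'}w^2\,dr'dt\Big)^{1/2},
\]
and $\int e^{-r'}w^2dr'\le C\ell^2$. The bound on $Z''$ follows from Fubini's theorem and $t_2-t_1\le T_0/\eps$.
\end{proof}

Rescale by setting $p^\eps(T,R)=\eps^{-1}p(T/\eps,R/\eps)$, and similarly for $q^\eps$. By \eqref{shell} these are bounded in $L^2(\mathbb R_+;\HH)$, uniformly in $T$. Pass to a subsequence along which $T_\eps\to T_*$.

The sources in Lemma \ref{transport} are exponentially small when $R$ is bounded below. So $p^\eps$ and $q^\eps$ are weakly equicontinuous in $T$. Along a further subsequence they converge weakly for every $T<T_*$, and the limits $\bar p,\bar q$ solve the equations without sources. That is,
\begin{equation}\label{waves}
(\bar p+\bar q)(T,R)=f_+(T+R),\qquad(\bar p-\bar q)(T,R)=f_-(T-R)
\end{equation}
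for an incoming wave $f_+$ and an outgoing wave $f_-$. Their energy at time $T$ is
\begin{equation}\label{rad}
E_{\rm rad}(T)=\frac14\int_T^\infty\|f_+\|_\HH^2+\frac14\int_{-\infty}^T\|f_-\|_\HH^2\ \le\ E .
\end{equation}

\subsection{The boundary value}

The next lemma says that the end of the string is attached to $\Theta(\M)$.

\begin{lem}\label{dirichlet}
For small $\eps$ we have $T_\eps=T_0$. Along a subsequence, $x^\eps$ converges uniformly on $[0,T_0]$ to an absolutely continuous path $\bar x$, and
\begin{equation}\label{attach}
\frac d{dT}\Theta(\bar x)=\frac{f_++f_-}2,\qquad\int_0^{T_0}|\bar x'|_\g^2\,dT\le4E .
\end{equation}
\end{lem}

\begin{proof}
Work on a time interval during which the position stays in one chart, with base point $x_*$. For $r\ge r_*$ put
\[
a(t,r)=\Theta(x_*)+\Pi\,\tau^*(U-U_{x_*})\big|_{S_r},
\]
where $\tau^*$ is the adjoint of $\tau$. We compare $a$ with $\Theta(x)$, and $\partial_ta$ with $p$. In this proof only, the cylinder $[r_*,\infty)\times S^2$ carries its product measure. The round measure is comparable to $\rho^2$ times this one.

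Let $X$ be one of the three rotation fields of $S^2$. It extends to a smooth invariant vector field on $S^4$, so $u(X)$ is a section with $L^2_1$ norm $O(\sqrt\eps)$. Since $|\partial_r|_S=\rho$, the function $\partial_r\,\tau^*u(X)$ has $L^2$ norm $O(\sqrt\eps)$ on the cylinder. Integrate in $r$ and use Lemma \ref{chart}(2). This gives
\begin{equation}\label{near}
\|a(t,r)-\Theta(x(t))\|_\HH\le C\big(\sqrt{\eps r}+e^{-r}\big).
\end{equation}

Next, $\dot U=V+d_U\xi$ and $\tau^*D_A\xi=d(\tau^*\xi)-(D_A\tau)^*\xi$. The exact term is killed by $\Pi$. The derivative $D_A\tau$ takes values orthogonal to the image of $\tau$, so only $\xi^\perp$ contributes. Hence
\[
\partial_ta-p=\Pi\Big((\tau-I(\Phi))^*V_A-(D_A\tau)^*\xi^\perp\Big)\Big|_{S_r}.
\]
We have $|\tau-I(\Phi)|\le C\rho|u|_S$ and $|(D_A\tau)(X)|\le C(\rho+|u(X)^\perp|)$. Each of $V_A(X)$, $\rho|u|_S$, $u(X)^\perp$ and $\xi^\perp$ has $L^2$ norm $O(\sqrt\eps)$ on the cylinder. For the last two this is Lemma \ref{chart}(3). Since $L^1(S^2)\subset H^{-3}(S^2)$,
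\begin{equation}\label{dta}
\int_{r_*}^\infty\|\partial_ta-p\|_*\,dr\le C\sqrt\eps .
\end{equation}

Fix $\delta>0$, and average \eqref{near} and \eqref{dta} over $\delta\le R\le2\delta$. We obtain
\begin{equation}\label{holder}
\Big\|\Theta(x^\eps(T_2))-\Theta(x^\eps(T_1))-\frac1\delta\int_{T_1}^{T_2}\!\!\int_\delta^{2\delta}p^\eps\,dR\,dT\Big\|_*\le C\sqrt\delta+o(1),
\end{equation}
where $o(1)$ tends to zero with $\eps$, uniformly in $T_1$ and $T_2$. The integral term is at most $C|T_2-T_1|/\sqrt\delta$. By Lemma \ref{chart}(4), and because the cover of $K$ is finite, the paths $x^\eps$ are asymptotically equicontinuous. Extend them by constants after $T_\eps$. A subsequence then converges uniformly to a path $\bar x$.

Let $\eps\to0$ and then $\delta\to0$ in \eqref{holder}. By \eqref{waves} and the continuity of translation in $L^2$, this gives the first formula of \eqref{attach} on $[0,T_*]$. By \eqref{rad}, each of $f_\pm$ has $L^2$ norm at most $2\sqrt E$ on that interval. So the same is true of $|\bar x'|_\g$.

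It follows that $\bar x$ stays within distance $2\sqrt{ET_0}$ of $x_0$, and so in the interior of $K$. Hence $x^\eps$ does not reach $\partial K$ for small $\eps$. As this applies to a subsequence of any sequence, $T_\eps=T_0$ for all small $\eps$.
\end{proof}

\subsection{The main calculation}

The energy which is not accounted for in the limit is
\[
e(T)=E-E_{\rm rad}(T)-\Lambda\PP(\bar x(T)).
\]
It controls the energy near the monopole. Indeed, since $\eps L\to0$, restricting $p^\eps$ and $q^\eps$ to $R\ge2\eps L$ does not change their weak limits. The energy inequality, \eqref{shell}, weak lower semicontinuity and Fatou's lemma for $\PP$ then give
\[
\limsup_{\eps\to0}\ \eps^{-1}\ell(T/\eps)^2\le2e(T).
\]
In particular $e\ge0$. Since $\ell^2/\eps$ is bounded, it follows that
\begin{equation}\label{defect}
\limsup_{\eps\to0}\int_{T_1/\eps}^{T_2/\eps}\ell^2\,dt\le2\int_{T_1}^{T_2}e\,dT .
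\end{equation}

We now show that the forces along $\M$ balance, up to an error which is linear in $e$.

\begin{prop}\label{neumann}
For almost every $T$,
\[
\Big|\Big(\frac{f_+-f_-}2,\ \partial_j\Theta(\bar x)\Big)-\Lambda\,\partial_j\PP(\bar x)\Big|\le C\,e(T).
\]
\end{prop}

\begin{proof}
Take an interval $[T_1,T_2]$ which $\bar x$ maps into one chart, and put $t_i=T_i/\eps$. Let $\chi(r)$ decrease smoothly from $1$ on $r\le L$ to $0$ on $r\ge2L$, with $|\chi'|\le2/L$. Test \eqref{weak} with
\[
N=\chi\,n_j(x(t)).
\]
Since $\|N\|\le C\sqrt L$, the left side of \eqref{weak} is $O(\sqrt{\eps L})$ and tends to zero. The right side is the time integral of $J_1+\dots+J_4$, where
\begin{align*}
J_1&=\ip V{\chi[\xi,n_j]}-\ip W{\chi\D_Un_j},&
J_2&=\dot x^i\ip V{\chi\,\partial_in_j},\\
J_3&=-\ip W{\D_U(\chi n_j)-\chi\D_Un_j},&
J_4&=-\eps\Lambda\,d\PP_U(\chi n_j).
\end{align*}
We shall use the following consequence of Lemma \ref{chart}(2). For $r\ge r_*$,
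\begin{equation}\label{replace}
|n_j-I(\Phi)\partial_j\Theta|+|\partial_in_j-I(\Phi)\partial_i\partial_j\Theta|\le C\big(\rho^2+\rho|u|\big).
\end{equation}

\emph{The term $J_1$.} Since $\D_{U_x}n_j=0$, we have $|\D_Un_j|\le C\rho|u|$. The leading part of $n_j$ is abelian, so Lemma \ref{chart}(2) and (3) give
\[
|[\xi,n_j]|\le C\rho^2\big(|\nabla_{U_x}\xi|_S+|\xi|\big).
\]
By \eqref{norms} and \eqref{local}, $|J_1|\le C\ell^2$.

\emph{The term $J_2$.} This is where the divergence of the $L^2$ metric enters, since Cauchy--Schwarz alone would lose a factor $\sqrt L$. By \eqref{replace} and \eqref{local},
\[
|J_2|\le C\ell^2+C\ell\int_{r_*}^{2L}\|p(t,r)\|_*\,dr .
\]
Insert \eqref{char} and integrate first in time. For each $r$, the leading terms on the right of \eqref{char} have norm $O(\sqrt\eps)$ in $L^2(t_1,t_2)$. Writing $\|\ell\|_2$ for the norm of $\ell$ in that space, we find
\[
\int_{t_1}^{t_2}\ell\,\|p(t,r)\|_*\,dt\le C\sqrt\eps\,\|\ell\|_2+Ce^{-r/2}\|\ell\|_2^2+Ce^{-r}\sup\ell .
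\]
Now integrate over $r\le2L$. Since $L\sqrt\eps\to0$,
\[
\int_{t_1}^{t_2}|J_2|\,dt\le C\|\ell\|_2^2+o(1).
\]

\emph{The term $J_3$.} By \eqref{replace} and \eqref{small},
\[
J_3=-\int\chi'(r)\,\big(q(t,r),\partial_j\Theta(x)\big)\,dr+O(\eps/L).
\]
The error integrates to $O(1/L)$. Insert \eqref{char} again. For $r\ge L$ the time integrals of $\|Z_\pm\|_*$ are $O(\eps^{-1/2}e^{-L/2})$. Up to $o(1)$, the time integral of $J_3$ is therefore the average, for the probability measure $-\chi'dr$, of
\[
\frac12\int_{T_1}^{T_2}\Big((p^\eps+q^\eps)(T_1,\eps r+T-T_1)-(p^\eps-q^\eps)(T_2,\eps r+T_2-T),\ \partial_j\Theta(x^\eps(T))\Big)dT .
\]
The functions $p^\eps\pm q^\eps$ converge weakly at the times $T_1$ and $T_2$. The shifts $\eps r$ tend to zero uniformly, and $x^\eps$ converges uniformly. By \eqref{waves},
\[
\int_{t_1}^{t_2}J_3\,dt\to\int_{T_1}^{T_2}\Big(\frac{f_+-f_-}2,\ \partial_j\Theta(\bar x)\Big)dT .
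\]

\emph{The term $J_4$.} We may assume that $\Lambda>0$. Then $|\Phi|^2-m^2$ is bounded in $L^2(H^3)$. We have
\[
d\PP_U(\chi n_j)=\int\chi\,\big(|\Phi|^2-m^2\big)\,\Phi\cdot\partial_j\Phi_x .
\]
Since $|\partial_j\Phi_x|\le C\rho^2$ and $|\Phi|\le C+C\big||\Phi|^2-m^2\big|$, the region $r\ge r_0$ contributes $O(e^{-r_0})$, for any $r_0$. On the region $r\le r_0$, $\Phi-\Phi_x$ tends to zero in $L^4$ by \eqref{small}. Hence
\[
\int_{t_1}^{t_2}J_4\,dt\to-\Lambda\int_{T_1}^{T_2}\partial_j\PP(\bar x)\,dT .
\]

Adding the four terms and using \eqref{defect}, we obtain
\[
\Big|\int_{T_1}^{T_2}\Big[\Big(\frac{f_+-f_-}2,\partial_j\Theta(\bar x)\Big)-\Lambda\partial_j\PP(\bar x)\Big]dT\Big|\le C\int_{T_1}^{T_2}e\,dT .
\]
The constant does not depend on the interval, so Lebesgue's differentiation theorem completes the proof.
\end{proof}

\subsection{The equation of motion}

\begin{defn}
The initial data are \emph{prepared} if $p^\eps(0,\cdot)$ and $q^\eps(0,\cdot)$ converge weakly to limits $p_0$ and $q_0$, and
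\[
E=\frac12\int_0^\infty\big(\|p_0\|_\HH^2+\|q_0\|_\HH^2\big)dR+\Lambda\PP(x_0).
\]
\end{defn}

This says that the initial energy lies in the long waves and in the potential. It excludes, for example, a comparable amount of energy in rapid vibrations of the monopole. For prepared data, $f_+=p_0+q_0$ and $e(0)=0$.

By \eqref{rad} and \eqref{attach}, the function $e$ is absolutely continuous, and
\[
e'=\frac{\|f_+\|_\HH^2-\|f_-\|_\HH^2}4-\Lambda\,d\PP(\bar x')
=\frac{d\bar x^j}{dT}\Big[\Big(\frac{f_+-f_-}2,\partial_j\Theta\Big)-\Lambda\,\partial_j\PP\Big].
\]
Proposition \ref{neumann} gives $|e'|\le C|\bar x'|\,e$, and $|\bar x'|$ is integrable. For prepared data, Gronwall's inequality therefore shows that $e$ vanishes identically. So does the expression in square brackets, by Proposition \ref{neumann} again.

Substituting $f_-=2\,\Theta(\bar x)'-f_+$ into that expression gives \eqref{law0}. Equation \eqref{law0} is smooth in $x$ and square integrable in $T$, so its solution is unique. The limit is therefore the same for all subsequences. Finally, $e=0$ and the energy inequality show that the norms of $p^\eps$ and $q^\eps$ converge, so their convergence is strong. We have proved the main theorem.

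\begin{thm}\label{main}
Let $x_0\in\M$, and suppose that the closed ball of radius $2\sqrt{ET_0}$ about $x_0$ is compact, as it always is for $\SU(2)$. Consider solutions of the Yang--Mills--Higgs equations, over a compact neighbourhood of this ball, which satisfy \eqref{data}. For small $\eps$ their positions do not reach the boundary of the neighbourhood before time $T_0/\eps$. Up to that time they remain within $C\sqrt\eps$ of the monopole $x^\eps(\eps t)$ in $L^2_1$. Moreover:
\begin{enumerate}
\item Every sequence $\eps\to0$ has a subsequence along which $x^\eps$ converges uniformly on $[0,T_0]$, and every limit $\bar x$ satisfies
\[
\int_0^{T_0}|\bar x'|_\g^2\,dT\le4E .
\]
\item If the data are prepared, then $x^\eps$ converges uniformly to the unique solution of
\[
\g_{ij}\frac{d\bar x^j}{dT}=\big(f_+(T),\partial_i\Theta\big)-\Lambda\,\partial_i\PP,\qquad\bar x(0)=x_0,
\]
where $f_+=p_0+q_0$. At each time the radiation fields $p^\eps,q^\eps$ converge strongly to \eqref{waves}. For $T>0$ the emitted wave is $f_-=2\,\Theta(\bar x)'-f_+$.
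\end{enumerate}
\end{thm}

\section{Gradient Flow and Distance}

In this section $G=\SU(2)$, the charge is arbitrary, and $T_0$ may be as large as we please. Solutions with the initial data below exist up to time $T_0/\eps$, by Proposition \ref{exist} and Theorem \ref{main}.

\begin{cor}
Release a monopole $x_0$ from rest, with Higgs coupling $\lambda=\eps$. As $\eps\to0$, the solution at time $T/\eps$ converges in $L^2_1$, modulo gauge, to the monopole $\bar x(T)$ determined by
\[
\frac{d\bar x}{dT}=-\operatorname{grad}_\g\PP,\qquad \bar x(0)=x_0 .
\]
The convergence is uniform for bounded $T$.
\end{cor}

\begin{proof}
The data are prepared, with $\Lambda=1$, $E=\PP(x_0)$ and $p_0=q_0=0$.
\end{proof}

To drive a monopole by radiation we need more initial data.

\begin{lem}\label{prep}
Let $p_0$ and $q_0$ be smooth compactly supported maps from $(0,\infty)$ to the smooth forms in $\HH$. Then there are smooth prepared data with these limits, which satisfy Gauss's law and for which $U(0)\to U_{x_0}$ in $L^2_1$.
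\end{lem}

\begin{proof}
Put $b(R)=\int_0^Rq_0$, and take
\[
A=A_{x_0}+\tau\,b(\eps r),\qquad\Phi=\Phi_{x_0},\qquad V_A=\eps\,\tau\,p_0(\eps r).
\]
The added terms are supported in $r\ge c/\eps$ for some $c>0$. Since $b$ is eventually constant, the connection is smooth on $S^4$. It differs from $U_{x_0}$ by $O(\sqrt\eps)$ in $L^2_1$. By Lemma \ref{chart}(1), $W=\eps\,\tau\,{\star q_0(\eps r)}+O(\rho^2)$ for $r\geq c/\eps$, and $W=0$ elsewhere.

Because $p_0$ is coclosed, $D_A^*V_A$ involves only the derivative of $\tau$. So it is orthogonal to the image of $\tau$ and is $O(\rho^3)$. As $\Phi$ is regular, Gauss's law has a solution $V_\Phi=O(\rho^3)$ with the same support. The error in $W$ and the field $V_\Phi$ are exponentially small in $L^2(H^3)$. Hence the data are prepared.
\end{proof}

Now let $\lambda=0$. For these data Theorem \ref{main} shows that $\bar x$ is constant after the last time in the support of $f_+$. The monopole moves only while it is being pushed.

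Say that $x$ \emph{can be moved to $y$ at cost $E$} if there are solutions whose position at time $0$ tends to $x$, whose position at time $1/\eps$ tends to $y$, and for which $\eps^{-1}\E(0)\to E$. The data need not be prepared.

\begin{thm}
For any $x,y\in\M$, the infimum of the costs at which $x$ can be moved to $y$ is
\[
\tfrac14\,d_\g(x,y)^2 .
\]
\end{thm}

\begin{proof}
Theorem \ref{main}(1) with $T_0=1$ gives $d_\g(x,y)^2\le4E$.

Conversely, let $c:[0,1]\to\M$ be a smooth path from $x$ to $y$ which is constant near its ends. Apply Lemma \ref{prep} with $p_0=q_0=\frac12\Theta(c)'$, extended by zero. Then $f_+=\Theta(c)'$, so $c$ solves the equation of motion, and $x^\eps\to c$ by Theorem \ref{main}(2). The cost is $\frac14\int_0^1|c'|_\g^2$. The infimum of this over all such paths is $\frac14d_\g(x,y)^2$.
\end{proof}

So the geodesics of the boundary metric do have a dynamical meaning. They are the paths along which a monopole is moved most cheaply.

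As a check, take charge one, so that $\M=H^3$, and let the total flux be $4\pi q_m$. By \eqref{balayage} the curvature at infinity is $q_m$ times the Poisson kernel of the centre, normalised to equal one when the centre is the origin. A unit velocity at the origin changes the curvature at the rate $2q_m\cos\vartheta$, where $\vartheta$ is the polar angle. This is an eigenfunction of the Laplacian on $S^2$ with eigenvalue $2$. Hence
\[
\g=\frac{8\pi q_m^2}3\,g_{H^3}.
\]
The self-force on a point charge in curved spacetime contains a Ricci term found by Hobbs \cite{Hob}. On $\mathbb R\times H^3$ and at low speed, that term is a drag with exactly this coefficient.

\section{Final Remarks}

The results above give each part of the holographic description of hyperbolic monopoles a role in their dynamics.
\begin{enumerate}
\item The boundary value is the coordinate through which a monopole couples to radiation.
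\item The immersion property ensures that every motion along $\M$ radiates, so that the equation of motion is of first order.
\item The boundary metric is the friction tensor. For $\SU(2)$ it can be computed from the first matrices $\beta_1,a$ of the discrete Nahm data, as in Proposition \ref{imm}.
\end{enumerate}

There are three limitations. First, the masses are integral, because the proof works on $S^4$. I expect the same law for all real masses, but have not proved it. Second, for unprepared data I prove the sharp bound in Theorem \ref{main}(1) and the inequality of Proposition \ref{neumann}, but not a closed equation. Energy trapped in vibrations of the monopole may exert a force of the same order as the terms in \eqref{law0}. Third, for higher rank the theorem applies on the open set where $\Theta$ is an immersion. Chan \cite{Chan} states that $\Theta$ is an immersion everywhere for $\SU(N)$, but I have not used that statement. A direction in the kernel of $d\Theta$ would have finite inertia and no friction at this order, and would need a separate analysis.

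\begin{thebibliography}{99}
\bibitem{At} M. F. Atiyah, Magnetic monopoles in hyperbolic spaces, in \emph{Vector bundles on algebraic varieties (Bombay, 1984)}, Oxford University Press, 1987, 1--33.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London A} 362 (1978), 425--461.
\bibitem{Bor} F. Bornemann, \emph{Homogenization in time of singularly perturbed mechanical systems}, Lecture Notes in Mathematics 1687, Springer, 1998.
\bibitem{BA} P. J. Braam and D. M. Austin, Boundary values of hyperbolic monopoles, \emph{Nonlinearity} 3 (1990), 809--823.
\bibitem{Chan} J. Y. C. Chan, Discrete Nahm equations for $\SU(N)$ hyperbolic monopoles, arXiv:1506.08736.
\bibitem{DS} S. Demoulini and D. Stuart, Adiabatic limit and the slow motion of vortices in a Chern--Simons--Schr\"odinger system, \emph{Comm. Math. Phys.} 290 (2009), 597--632.
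\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.
\bibitem{FH} G. Franchetti and D. Harland, $L^2$ geometry of hyperbolic monopoles, preprint, 2024; The $L^2$ metric for hyperbolic 2-monopoles, arXiv:2608.11416.
\bibitem{Gal} T. Galvin, The Hitchin and Sutcliffe metrics for hyperbolic 2-monopoles, arXiv:2608.03761.
\bibitem{GW} G. W. Gibbons and C. M. Warnick, Hidden symmetry of hyperbolic monopole motion, \emph{J. Geom. Phys.} 57 (2007), 2286--2315.
\bibitem{Hit} N. J. Hitchin, A new family of Einstein metrics, in \emph{Manifolds and geometry (Pisa, 1993)}, Cambridge University Press, 1996, 190--222.
\bibitem{Hob} J. M. Hobbs, A vierbein formalism of radiation damping, \emph{Ann. Physics} 47 (1968), 141--165.
\bibitem{Lamb} H. Lamb, On a peculiarity of the wave-system due to the free vibrations of a nucleus in an extended medium, \emph{Proc. London Math. Soc.} 32 (1900), 208--211.
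\bibitem{Man} N. S. Manton, A remark on the scattering of BPS monopoles, \emph{Phys. Lett. B} 110 (1982), 54--56.
\bibitem{Stu} D. Stuart, The geodesic approximation for the Yang--Mills--Higgs equations, \emph{Comm. Math. Phys.} 166 (1994), 149--190.
\bibitem{Sut1} P. Sutcliffe, A hyperbolic analogue of the Atiyah--Hitchin manifold, \emph{JHEP} 01 (2022), 090.
\bibitem{Sut2} P. Sutcliffe, Monopole fission, arXiv:2609.14617.
\end{thebibliography}

\end{document}
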